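\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}
\newcommand{\pf}[1]{\noindent{\bf Proof#1.}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathbf M}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{Range Monotonicity under Insertion of Jumps\\ for Isotropic and Spread-Out Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Sun conjectured that inserting deterministic jumps into a symmetric random walk on $\Z^d$ never decreases its expected range. We prove this, at all times, for every walk that gives no line through the origin more than half of its nonzero steps. This settles the conjecture for all walks with the symmetries of the lattice in every dimension $d\geq2$. We also prove it in every dimension $d\geq1$ for all walks whose atoms are below an absolute constant. Finally, at an independent geometric time, we prove the inequality for every symmetric walk without holding. No moment, monotonicity or periodicity assumption is made. The fixed time results imply the Pascal principle for the corresponding mobile traps, with arbitrary continuous holding times.
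\end{abstract}

\section{Introduction}
Let $Z=(Z_n)_{n\geq0}$ be a random walk on $\Z^d$ whose increment distribution satisfies $p(x)=p(-x)$. Can one make $Z$ visit fewer sites, on average, by displacing it deterministically between its steps? Chen and Sun~\cite{CS14} conjectured that one cannot. In their formulation, one sets $\bar Z_{2k}=\bar Z_{2k+1}=Z_k$ and takes a deterministic path $(f_n)_{n\geq0}$ in $\Z^d$ with $f_{2k-1}=f_{2k}$ for all $k\geq1$. We call such an $f$ an {\em insertion}. With $R_n$ denoting the set of sites visited up to time $n$, the conjecture is that
\begin{equation}\label{range}
\E[|R_n(\bar Z)|]\leq \E[|R_n(\bar Z+f)|]\qquad\mbox{for all } n\geq0 \mbox{ and all insertions } f.
\end{equation}
They proved (\ref{range}) for the simple random walk on $\Z^d$, and for walks on $\Z$ with $p(1)\geq p(2)\geq\cdots$ and $p(0)\geq p(3)$. The case $p(0)\geq\frac12$ follows from the work of Moreau, Oshanin, B\'enichou and Coppey~\cite{MOBC03,MOBC04}.

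Our main result requires only that the steps are not too concentrated.

\begin{teo}\label{T:range}{\bf [Insertion increases the range]}
There is an absolute constant $c>0$ such that (\ref{range}) holds for every symmetric distribution $p$ on $\Z^d$, $d\geq1$, which satisfies one of the following conditions:
\begin{itemize}
\item[\rm(i)] $p(L\setminus\{0\})\leq\frac12(1-p(0))$ for every line $L$ through the origin;
\item[\rm(ii)] $p(x)\leq c\,(1-p(0))$ for every $x\neq0$.
\end{itemize}
In particular, (\ref{range}) holds if $d\geq2$ and $p$ is invariant under permutations and sign changes of the coordinates.
\end{teo}
The last assertion follows from (i), because for $d\geq2$ every line through the origin is mapped to a different line by some symmetry of the lattice.

We do not prove the whole conjecture. Theorem~\ref{T:range} leaves out the walks which have both a large atom and a line carrying most of their steps. Our second result has no concentration assumption, at the price of averaging over time.

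\begin{teo}\label{T:geom}{\bf [Geometric times]}
Let $p$ be any symmetric distribution on $\Z^d$, $d\geq1$, with $p(0)=0$. Then for every insertion $f$ and every $z\in(0,1)$,
$$
\sum_{n\geq0}z^n\,\E[|R_{2n+1}(\bar Z)|]\leq\sum_{n\geq0}z^n\,\E[|R_{2n+1}(\bar Z+f)|].
$$
\end{teo}

The conjecture comes from a trapping problem. Put i.i.d.\ mean one Poisson numbers of traps on the sites of $\Z^d$, and let the traps move independently, with increment distribution $p$ and i.i.d.\ holding times. A particle is killed when it meets a trap. The {\em Pascal principle} says that the particle's best deterministic strategy is to stay still. For exponential holding times this follows from \cite{MOBC03,MOBC04}, and it gives the upper bound in the survival asymptotics of \cite{DGRS12}; see also the review \cite{ADS17}. Continuum versions were proved by rearrangement in \cite{PS12,DSS14}. For the heavy-tailed holding times which model sub-diffusive traps, the principle has been used without proof, e.g.\ in \cite{YOLBK08}. By conditioning on the jump times of a trap, Chen and Sun \cite[Sec.~2]{CS14} showed that (\ref{range}) for a given $p$ implies the principle for that $p$ and any continuous holding time distribution. Theorem~\ref{T:range} therefore has the following consequence.

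\begin{teo}\label{T:Pascal}{\bf [Pascal principle]}
Let $p$ be as in Theorem~\ref{T:range}, and let the holding time distribution be continuous. Then for every $t\geq0$, among deterministic trajectories with locally finitely many jumps, the constant trajectory maximizes the probability of survival up to time $t$.
\end{teo}

Our starting point is the first passage decomposition of Moreau et al, summed over two consecutive times as in \cite[Sec.~4]{CS14}. The argument given there needs $p_k(x)+p_{k+1}(x)$ to be maximal at $x=0$, where $p_k$ is the $k$-step distribution. If $p(0)=0$, this already fails at $k=1$ for every $p$ which is not uniform on its support. Thus the decomposition has terms of the wrong sign. We show that these terms are controlled by the downward variation of the killing rate. By comparing the trap with its own time shift, we bound that variation by the mass killed at the inserted jumps. The same mass contributes terms of the right sign, and these turn out to be larger.

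Section~\ref{S:red} develops these estimates for a general symmetric walk. Theorem~\ref{T:geom} is deduced in Section~\ref{S:geom}. Theorem~\ref{T:range} is proved under (i) in Section~\ref{S:line} and under (ii) in Section~\ref{S:small}.

\section{Reduction to a Renewal Equation}\label{S:red}
From now on we assume $p(0)=0$. This is no restriction in Theorem~\ref{T:range}. Indeed, we can condition on which steps vanish, delete these steps, and merge consecutive inserted jumps. The unperturbed range is unchanged, and the perturbed range can only shrink.

Write $\eta=\max_xp(x)\leq\frac12$ and $q_k=\max_xp_k(x)$. Let $\tau$ be the first return time to the origin, and put $r_k=\P_0(\tau>k)$ and $\rho_k=\P_0(\tau=k)$. Unless stated otherwise, sequences vanish at negative indices, and $*$ denotes their convolution. We have
\begin{equation}\label{renew}
r_0=r_1=1,\qquad r_{k+1}\geq(1-\eta)r_k,\qquad \sum_{i=0}^kp_i(0)r_{k-i}=1\qquad(k\geq0).
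\end{equation}

As in \cite{CS14}, put $\phi_t=-f_{2t}$ and consider the space-time trap
$$
T=\{(t,\phi_t),(t,\phi_{t+1}):t\geq0\}.
$$
We may assume $\phi_0=\phi_1$, since this only removes a point from the perturbed range. Let $J=\{t:\phi_{t+1}\neq\phi_t\}$ and $y_t=\phi_{t+1}-\phi_t$. We may also assume $J\neq\emptyset$, and we write $m=\min J\geq1$.

Let $\M$ be the stationary reversible measure on random walk paths $(Z_t)_{t\geq-1}$ under which each $Z_t$ is distributed according to counting measure. A path {\em enters} a space-time set at the first point of that set which it visits. Let $A_t$ be the event that $Z$ enters $T$ at $(t,\phi_{t+1})$, and set
$$
a_t=\M(Z\mbox{ enters $T$ at }(t,\phi_t)),\qquad \alpha_t=\M(A_t),\qquad b_t=\alpha_t1_J(t).
$$
Thus $\alpha_t=a_t$ for $t\notin J$, and the mass killed at time $t$ is $a_t+b_t$. By time reversal, a constant trap kills mass $r_t$ at time $t$. In particular $a_t=r_t$ for $t\leq m$. By translation invariance,
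$$
\Delta_n:=\sum_{t=0}^n(a_t+b_t-r_t)=\E[|R_{2n+1}(\bar Z+f)|]-\E[|R_{2n+1}(\bar Z)|].
$$
Since $R_{2n+1}(\bar Z)=R_{2n}(\bar Z)$, it suffices to prove (\ref{range}) at the even times $2n$, and for this we may take $\phi_t=\phi_n$ for $t>n$. So Theorem~\ref{T:range} follows from the next statement.

\begin{prop}\label{P:main}{\bf [Moving traps kill more]}
If $p(0)=0$, $p$ satisfies (i) or (ii), and $J\subset[1,n-1]$, then $\Delta_n\geq0$.
\end{prop}

Put $\bar p_k=p_k+p_{k+1}$ and $D_k(y)=\bar p_k(0)-\bar p_k(y)$ for $k\geq-1$. For $j\geq1$, both $(j-1,\phi_j)$ and $(j,\phi_j)$ lie in $T$. Decomposing the paths through these points according to their entrance into $T$ gives
$$
\sum_{t=0}^j\big[a_t\bar p_{j-1-t}(\phi_j-\phi_t)+b_t\bar p_{j-1-t}(\phi_j-\phi_{t+1})\big]=2=\sum_{t=0}^jr_t\bar p_{j-1-t}(0).
$$
Hence $\delta_j:=\sum_{t=0}^j(a_t+b_t-r_t)\bar p_{j-1-t}(0)$ satisfies
\begin{equation}\label{delta}
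\delta_j=b_j+\sum_{t<j}\big[a_tD_{j-1-t}(\phi_j-\phi_t)+b_tD_{j-1-t}(\phi_j-\phi_{t+1})\big].
\end{equation}
Taking generating functions and using (\ref{renew}), we obtain
\begin{equation}\label{S}
S_n:=\Delta_n+\Delta_{n-1}=(r*\delta)_n .
\end{equation}

Let $\la(\theta)=\sum_xp(x)\cos(\theta\cdot x)$, let ${\rm d}\theta$ be the uniform probability measure on $[-\pi,\pi]^d$, and let ${\rm d}\nu_y=(1-\cos(\theta\cdot y))\dd\theta$. Then
\begin{equation}\label{D}
D_k(y)=\int\la^k(1+\la)\dd\nu_y\qquad(k\geq0),
\end{equation}
so that $D_k\geq0$ for even $k$. For $y\neq0$, $\nu_y$ is a probability measure, and with $s=p(y)$,
\begin{equation}\label{mom}
\int\la\dd\nu_y=-s,\qquad \int\la^2\dd\nu_y=\frac12\sum_x\big(p(x)-p(x-y)\big)^2\geq s^2+(s-p(2y))^2 .
\end{equation}

We need three lemmas. The first one will handle the mass killed before the first jump. Let $H_k(u)=\sum_{i=0}^kr_{k-i}u^i$ and $h_k(x)=\P_0(\tau>k,Z_k=x)$.

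\begin{lem}\label{L:H}
For $k\geq0$,
\begin{equation}\label{Hh}
(1-\la)H_k(\la)=\sum_{x\neq0}h_{k+1}(x)(1-\cos(\theta\cdot x)).
\end{equation}
Consequently $(1-u)H_k(u)\leq2r_{k+1}$ for all $u\in[0,1]$, and
\begin{equation}\label{Hineq}
H_k(\la)\geq0,\qquad \la H_k(\la)\geq\la r_k,\qquad H_k(\la)\geq r_k+\la r_{k-1}.
\end{equation}
\end{lem}
\pf{} Decomposing according to $\tau$, we find
\begin{equation}\label{hhat}
\sum_xh_{k+1}(x)\cos(\theta\cdot x)=\la^{k+1}-\sum_{i=1}^{k+1}\rho_i\la^{k+1-i}=r_{k+1}-(1-\la)H_k(\la),
\end{equation}
which is (\ref{Hh}). Thus $0\leq(1-\la)H_k(\la)\leq 2r_{k+1}$. The function $\la$ is continuous, has mean zero and satisfies $\la(0)=1$, so it takes every value in $[0,1]$. The last two inequalities in (\ref{Hineq}) follow from the first and the recursion $H_k(u)=r_k+uH_{k-1}(u)$. \qed

Since $b_m=1-\sum_{t\leq m}r_tp_{m-t}(y_m)$, we also have
\begin{equation}\label{bm}
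b_m=\int H_m(\la)\dd\nu_{y_m}.
\end{equation}

The second lemma bounds the variation of the killing rate. Let $T^\pm=\{(t\pm1,x):(t,x)\in T\}$. Note that
\begin{equation}\label{Tminus}
T^-\setminus T\subset\{(-1,\phi_0)\}\cup\{(s-1,\phi_{s+1}):s\in J\},\qquad T^+\setminus T\subset\{(s+1,\phi_s):s\in J\}.
\end{equation}
For $t\geq m$, let $E_t$ be the mass of the paths in $A_t$ which visit $T^-$ before time $t$. Put $E_t=0$ for $t<m$.

\begin{lem}\label{L:shift}
For $t,N\geq m$,
\begin{equation}\label{drop}
\alpha_t\leq a_{t+1}+E_t,\qquad\sum_{s\leq N}E_s\leq r_{m+1}+\sum_{s\leq N}b_s .
\end{equation}
If $J\subset[1,n-1]$, then
\begin{equation}\label{final}
4\Delta_n\geq S_n+S_{n+1}-\sum_{t\in J}a_tq_{n-t}-r_mq_{n+1-m}.
\end{equation}
\end{lem}
\pf{} A path in $A_t$ which is not counted by $E_t$ enters $T^-$ at $(t,\phi_{t+1})$. By stationarity, such paths have mass at most $a_{t+1}$. A path counted by $E_t$ enters $T^-$ at a point outside $T$. The paths entering at $(s-1,\phi_{s+1})$, $s\in J$, have mass $b_s$. Those entering at $(-1,\phi_0)$ must avoid $\phi_0$ at times $0,\ldots,m$, and so have mass at most $r_{m+1}$. As the events $A_t$ are disjoint, (\ref{drop}) follows.

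Now let $J\subset[1,n-1]$. Then $S_n+S_{n+1}=4\Delta_n+a_{n+1}-a_n+\rho_{n+1}$, and $\rho_{n+1}\leq r_mq_{n+1-m}$. A path entering $T$ at $(n+1,\phi_n)$ enters $T^+$ either there or at $(t+1,\phi_t)$ for some $t\in J$. By stationarity and the Markov property, $a_{n+1}\leq a_n+\sum_{t\in J}a_tq_{n-t}$. \qed

The third lemma is a lower bound on $\delta_j$. Write $u_\pm=\max(\pm u,0)$, and put
$$
\eps_0=0,\qquad \eps_k=2\int\la_-^k(1-\la_-)\dd\theta\quad(k\geq1).
$$
Define $\ell_1=\sup_yD_1(y)_-$, and $\ell_k=\eps_k$, $\ell'_k=\eps_{k+3}$ for odd $k\geq3$. All other $\ell_k$ and $\ell'_k$ are zero. By (\ref{D}), $D_k\geq-\ell_k$ for all $k\geq0$.

\begin{lem}\label{L:pair}
Let $0\leq\kappa\leq\frac13$, and suppose that $E_t=e_t+e'_t$ with $e_t\geq0$ and $0\leq e'_t\leq\kappa a_{t+1}$. Then
\begin{equation}\label{pair}
\delta_j\geq b_j+g_{j-1}-\big(\ell*(a1_J)+\ell*e+\ell'*e'\big)_{j-1},
\end{equation}
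where $g_t=0$ for $t\notin J$, and
$$
g_m=\int(1+\la)H_m(\la)\dd\nu_{y_m},\qquad g_t=a_t\big(D_0(y_t)-(1+\kappa)D_1(y_t)_-\big)\quad(t\in J,\ t>m).
$$
\end{lem}
\pf{} For $j\leq m$ we have $\delta_j=b_j$. Let $j>m$. In (\ref{delta}), the terms with $a_0,\ldots,a_m$ add up to
$$
\int\la^k(1+\la)H_m(\la)\dd\nu_{\phi_j-\phi_0},\qquad k=j-1-m.
$$
This equals $g_m$ if $k=0$. By (\ref{Hineq}), it is nonnegative if $k$ is even, and at least $r_mD_k(\phi_j-\phi_0)\geq-\ell_ka_m$ if $k$ is odd.

For each $t\geq m$ such that $k=j-1-t$ is positive and odd, pair the masses $\alpha_t$ and $a_{t+1}$. Both are killed at the site $\phi_{t+1}$, so together they contribute
\begin{equation}\label{onepair}
\int\la^{k-1}(1+\la)(a_{t+1}+\la\alpha_t)\dd\nu_{\phi_j-\phi_{t+1}}.
\end{equation}
If $k=1$, this vanishes unless $j-1\in J$, in which case it is at least $g_{j-1}-\ell_1e_t$ by (\ref{drop}). Let $k\geq3$. The integrand is nonnegative where $\la\geq0$. Where $\la=-x<0$,
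$$
a_{t+1}-x\alpha_t\geq(1-x)a_{t+1}-xe_t-xe'_t\geq-xe_t-(4x-3)e'_t\geq-xe_t-x^4e'_t .
$$
So (\ref{onepair}) is at least $-\ell_ke_t-\ell'_ke'_t$. Every remaining term of the sum in (\ref{delta}) either has an even index $k$ and is nonnegative, or is of the form $a_tD_k\geq-\ell_ka_t$ with $t\in J$. \qed

\section{General Symmetric Walks at a Geometric Time}\label{S:geom}
\pf{ of Theorem~\ref{T:geom}} By (\ref{S}),
$$
(1+z)\sum_n\Delta_nz^n=(1-z)\Big(\sum_kr_kz^k\Big)\sum_Nz^N\sum_{j\leq N}\delta_j .
$$
It is therefore enough to show that $\sum_{j\leq N}\delta_j\geq0$ for all $N$. This is clear for $N\leq m$.

We first check that $\sum_k\ell_k\leq\frac13$. Since $4x\leq(1+x)^2$ and $p_3(0)\geq0$,
$$
\sum_{k\geq3}\ell_k=2\int\frac{\la_-^3}{1+\la_-}\dd\theta\leq\frac12\int\la^2(1-\la)\dd\theta\leq\frac{p_2(0)}2\leq\frac14 .
$$
Let $y\neq0$, $s=p(y)$ and $s'=p(2y)\leq\frac12-s$. Then $p_2(0)/2\leq s^2+s'^2+(\frac12-s-s')^2$, so (\ref{mom}) gives
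$$
-D_1(y)+\frac{p_2(0)}2\leq s-s^2+2ss'+\big(\tfrac12-s-s'\big)^2\leq\max\big(\tfrac14,\,2s-3s^2\big)\leq\tfrac13,
$$
where we used convexity in $s'$. This proves the claim.

By (\ref{mom}), $\int\la^2\dd\nu_y\geq v(s):=s^2+(2s-\frac12)_+^2$. Apply Lemma~\ref{L:pair} with $\kappa=0$. As $1-s\geq\frac12$ and $1-2s+v(s)\geq\frac9{20}$, we have $g_t\geq a_t/3$ for $t\in J\setminus\{m\}$. Summing (\ref{pair}) and using (\ref{bm}) and (\ref{drop}), we get for $N>m$
$$
\sum_{j\leq N}\delta_j\geq I-\frac{r_m+r_{m+1}}3,\qquad I:=g_m+\tfrac23b_m=\int\big(\tfrac53+\la\big)H_m(\la)\dd\nu_y,
$$
where now $y=y_m$ and $s=p(y)$. We distinguish two cases.

Suppose that $r_{m+1}\geq\frac34r_m$. Let $\Phi(u)=(\frac53+u)/(1-u)$, which is convex and increasing on $[-1,1)$. For $x\neq0,\pm y$, the measure $(1-\cos(\theta\cdot x))\dd\nu_y$ has mass $1$, and the integral of $\la$ against it is at least $-p(x)-p(y)\geq-\frac12$. For $x=\pm y$, the mass is $\frac32$ and the integral is at least $-1$. By (\ref{Hh}) and Jensen's inequality,
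$$
I\geq r_{m+1}\min\big(\Phi(-\tfrac12),\tfrac32\Phi(-\tfrac23)\big)=\tfrac79r_{m+1}\geq\tfrac13(r_m+r_{m+1}).
$$

Suppose instead that $r_{m+1}<\frac34r_m$. Let $x\neq0$, and condition on two steps up to their signs. Their sum equals $x$ with probability at most $\frac12$, $\frac14$ or $0$, according as none, one or both of them are $\pm x$. This gives $p(x)+p_2(x)\leq\frac12$, which also holds for $x=0$. Hence $r_{m-1}\leq2r_{m+1}$, and so $\rho_m\leq r_m/2$. By (\ref{Hineq}),
$$
I\geq r_m\big(\tfrac53-\tfrac83s+v(s)\big)-\rho_m\big(\tfrac53s-v(s)\big)\geq0.82\,r_m-0.43\,\rho_m,
$$
the two brackets being extremal at $s=\frac7{15}$ and $s=\frac{11}{30}$. Thus $I\geq0.6\,r_m\geq\frac13(r_m+r_{m+1})$. \qed

\section{Walks Not Concentrated on a Line}\label{S:line}
At a fixed time there is a further difficulty. The weights $r_{n-j}$ in (\ref{S}) increase with $j$, while the negative terms in (\ref{pair}) come later than the positive terms which have to pay for them. Under (i), we control the weights by a comparison with the planar simple random walk. We assume (i) throughout this section, so that $\eta\leq\frac14$.

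\begin{lem}\label{L:planar}
For real $\beta\geq1$ and integers $0\leq j\leq k$,
\begin{equation}\label{planar}
\int\la_\pm^\beta\dd\theta\leq\frac1{\pi(\beta+\frac12)},\qquad\frac{r_j}{r_k}\leq1.284+0.409\log\frac{k+2}{j\vee1}.
\end{equation}
Moreover $q_k\leq\min\big(\frac14,\frac2{\pi(k+1/2)}\big)$ for $k\geq1$, and
\begin{equation}\label{qr}
r_2\geq\tfrac34,\qquad r_4\geq0.588,\qquad q_k\leq0.25\,r_k\ \mbox{ and }\ q_k+q_{k+1}\leq0.46\,r_k\quad(k\geq4).
\end{equation}
\end{lem}

\begin{lem}\label{L:weights}
Let $0\leq\pi_u\leq q_u$ for $u\geq1$, with $\sum_u\pi_u\leq1$ and $\pi_0=0$. Then for $k\geq0$,
\begin{gather}
(\ell*r)_k\leq\big(\tfrac{11}{60}+0.247\cdot1_{\{k\geq3\}}\big)r_k,\label{W1}\\
(\pi*\ell*r)_{k-1}\leq0.6\,r_k,\qquad(\pi*\ell'*r)_{k-1}\leq0.16\,r_k.\label{W2}
\end{gather}
\end{lem}

We record one more consequence of (i). If $y\ne0$ and $s=p(y)$, then $p(2y)\leq\frac14-s$, so (\ref{mom}) gives
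\begin{equation}\label{l1}
D_1(y)_-\leq\psi(s):=s-s^2-\big(2s-\tfrac14\big)_+^2\leq\psi\big(\tfrac15\big)=\tfrac{11}{80}.
\end{equation}

\pf{ of Prop.~\ref{P:main} under (i)} For $t\geq m$, let $e_t$ be the mass of the paths in $A_t$ which visit $T^-$ at some time in $[0,t-1]$. Put $e'_t=E_t-e_t$. Given $(Z_u)_{u\geq0}$, the probability that $Z_{-1}=\phi_0$ is at most $\frac14$. Hence $e'_t\leq\frac14(\alpha_t-e_t)$, and (\ref{drop}) gives $e'_t\leq a_{t+1}/3$. So Lemma~\ref{L:pair} applies with $\kappa=\frac13$. Let $N\in\{n,n+1\}$.

We first bound the contributions of $e$ and $e'$ to $S_N$. For $t\in J$, let $U_t$ be the event that $Z_{t-1}=\phi_{t+1}$ and $Z$ avoids $T^-$ at times $0,\ldots,t-2$. The paths in $U_t$ with $Z_{-1}\neq\phi_0$ have mass $b_t$, so $\M(U_t)\leq\frac43b_t$. By (\ref{Tminus}) and $p(0)=0$, a path counted by $e_{t'}$ lies in $U_t\cap\{Z_t\neq\phi_t\}$ for some $t\in J$ with $t<t'$. This event has mass at most $\frac43(1-p(y_t))b_t$. Conditionally on it, the probabilities $\pi_u$ of the events $A_{t+u}$, $u\geq1$, satisfy the assumptions of Lemma~\ref{L:weights}. Similarly, the paths counted by $e'$ are at $\phi_0$ at time $-1$ and avoid $\phi_0$ at times $0,\ldots,m-1$. This event has mass $r_m$, and we apply the Markov property at time $m-1$. From (\ref{W2}) we obtain
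\begin{equation}\label{flux}
(r*\ell*e)_{N-1}\leq0.8\sum_{t\in J}(1-p(y_t))\,b_t\,r_{N-t},\qquad(r*\ell'*e')_{N-1}\leq0.16\,r_m\,r_{N-m}.
\end{equation}

Let $\gamma(s)=1-s-\frac43\psi(s)$. On $[0,\frac14]$ this function decreases to $\gamma(\frac14)=\frac7{12}$. By (\ref{l1}), $g_t\geq\gamma(p(y_t))a_t$ for all $t\in J$. For $t=m$ this uses (\ref{Hineq}) and $r_{m-1}\leq\frac43r_m$, which also give $b_m\geq(1-\frac43p(y_m))r_m$.

Now insert (\ref{pair}) into (\ref{S}), use (\ref{W1}) and (\ref{flux}), and collect the terms belonging to each $t\in J$. Write $k=N-1-t\geq0$. For $t>m$, the term $b_tr_{N-t}$ covers the share of $t$ in (\ref{flux}). Since $\frac7{12}-\frac{11}{60}=0.4$, the contribution of $t$ to $S_N$ is at least
\begin{equation}\label{later}
\big(0.4-0.247\cdot1_{\{k\geq3\}}\big)a_tr_k .
\end{equation}
For $t=m$ and $s=p(y_m)$, the term $b_mr_{k+1}$ exceeds its shares of both bounds in (\ref{flux}) by at least $\chi(s)r_mr_{k+1}$, where
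$$
\chi(s)=\big(1-\tfrac43s\big)(0.2+0.8s)-0.16\geq0\qquad(0\leq s\leq\tfrac14).
$$
We have $r_{k+1}\geq\frac34r_k$, and $\gamma+\frac34\chi$ decreases on $[0,\frac14]$ to the value $\frac7{12}+0.08$. So the contribution of $m$ is at least
\begin{equation}\label{first}
\big(0.48-0.247\cdot1_{\{k\geq3\}}\big)r_mr_k .
\end{equation}

It remains to compare with (\ref{final}). Put $K=n-t\geq1$. We add the bounds for $k=K-1$ and $k=K$, and must obtain at least $a_tq_K$ from (\ref{later}), and at least $r_m(q_K+q_{K+1})$ from (\ref{first}). For $K\geq4$ this follows from (\ref{qr}). For $K\leq3$, we have $0.4\,r_{K-1}\geq0.3\geq q_K$, and
$$
0.48(r_0+r_1)\geq q_1+q_2,\qquad0.48\,r_1\geq q_2+q_3,\qquad0.48\,r_2\geq0.36\geq q_3+q_4 .
$$
Hence $\Delta_n\geq0$. \qed

\pf{ of Lemma~\ref{L:planar}} Represent the steps by disjoint half-open arcs of lengths $p(x)$ on $\R/\Z$, with steps on the same line placed consecutively. By (i), a uniform point and its antipode almost surely select linearly independent steps $X,X'$, each with law $p$. Thus $\la(\theta)=\frac12\E[\cos(\theta\cdot X)+\cos(\theta\cdot X')]$. For fixed $X,X'$, the two angles are independent and uniform under ${\rm d}\theta$. The average of their cosines then has the law of $\cos U\cos V$, with $U,V$ independent and uniform. By Jensen's inequality,
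$$
\int\la_\pm^\beta\dd\theta\leq\tfrac12\big(\E|\cos U|^\beta\big)^2=\frac{\Gamma(\frac{\beta+1}2)^2}{2\pi\,\Gamma(\frac\beta2+1)^2}\leq\frac1{\pi(\beta+\frac12)}.
$$
The last step is Watson's inequality $\Gamma(x+1)^2\geq(x+\frac14)\Gamma(x+\frac12)^2$, $x\geq0$ \cite{W59}. The bound on $q_k$ follows, as $q_k\leq\eta$ and $q_k\leq\int|\la|^k\dd\theta$.

Let $G_k=\sum_{i\leq k}p_i(0)$. If $j$ is even and $\la<0$, then $\sum_{i=j+1}^k\la^i\leq0$. Hence for even $j\leq k$,
\begin{equation}\label{G}
G_k-G_j\leq\frac1\pi\sum_{i=j+1}^k\frac1{i+\frac12}\leq\frac1\pi\log\frac{k+1}{j+1}.
\end{equation}
By (\ref{renew}), $r_jG_j\leq1\leq r_kG_k+G_{2k}-G_k$. If $j$ and $k$ are both even, then, since $G_j\geq1$,
$$
\frac{r_j}{r_k}\leq\frac{G_k/G_j}{1-\frac{\log2}\pi}\leq\frac{1+\frac1\pi\log\frac{k+1}{j+1}}{1-\frac{\log2}\pi}.
$$
Rounding $j$ down and $k$ up to even integers gives (\ref{planar}).

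Finally, $r_2=1-p_2(0)\geq\frac34$, and (\ref{G}) gives $r_4\geq\frac34-\frac1\pi(\frac27+\frac29)\geq0.588$. This yields (\ref{qr}) for $k=4$. For $k\geq5$, use $1/r_k\leq1.284+0.409\log(k+2)$. The resulting bounds on $q_k/r_k$ and $(q_k+q_{k+1})/r_k$ decrease in $k$, and at $k=5$ they are below $0.241$ and $0.445$. \qed

\pf{ of Lemma~\ref{L:weights}} Since $1+x\geq2\sqrt x$, Lemma~\ref{L:planar} gives, for $i\geq2$,
$$
\eps_i+\eps_{i+2}+\cdots=2\int\frac{\la_-^i}{1+\la_-}\dd\theta\leq\int\la_-^{i-1/2}\dd\theta\leq\frac1{\pi i}.
$$
Summing by parts over odd $i$, with $\log\frac{i+4}{i+2}\leq\frac2{i+2}$, we get
\begin{equation}\label{tails}
\begin{aligned}
\sum_{i\geq3}\ell_i&\leq0.1062,&\qquad\sum_{i\geq3}\ell_i\log(i+4)&\leq\frac1\pi\Big(\frac{\log7}3+\frac15\Big)\leq0.2702,\\
\sum_{i\geq3}\ell'_i&\leq0.0531,&\sum_{i\geq3}\ell'_i\log(i+4)&\leq\frac1\pi\Big(\frac{\log7}6+\frac16\Big)\leq0.1564.
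\end{aligned}
\end{equation}
By (\ref{l1}), $\ell_1r_{k-1}\leq\frac{11}{60}r_k$. By (\ref{planar}), $r_{k-i}\leq(1.284+0.409\log(i+4))r_k$ for $3\leq i\leq k$. Together with (\ref{tails}), this proves (\ref{W1}).

Next let $K=k-1-i$. If $K\leq0$, then $(\pi*r)_K=0$. If $K\geq1$, then, because $-\log(1-x)/x$ is increasing,
$$
\sum_{u=1}^Kq_u\log\frac K{(K-u)\vee1}\leq\frac2\pi\Big(\int_0^1\frac{-\log(1-x)}x\dd x+\frac{\log K}{K+\frac12}\Big)\leq\frac2\pi\Big(\frac{\pi^2}6+0.314\Big)\leq1.25 .
$$
So (\ref{planar}) gives
$$
\frac{(\pi*r)_{k-1-i}}{r_k}\leq1.8+0.409\log\frac{k+2}{k-1-i}\leq1.8+0.409\log(i+4).
$$
For $i=1$ the left side is at most $2.15$: use the first inequality if $k\geq5$, and $r_4\geq0.588$ otherwise. Now (\ref{W2}) follows from
$$
2.15\cdot\tfrac{11}{80}+1.8\cdot0.1062+0.409\cdot0.2702<0.6,\qquad1.8\cdot0.0531+0.409\cdot0.1564<0.16 .
$$
\qed

\section{Walks with Small Atoms}\label{S:small}
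Under (ii) the walk may be one-dimensional. Then $q_u$ can be of order $u^{-1/2}$, and the bound $\pi_u\leq q_u$ is too weak to control when the mass $E_t$ is killed. We show instead that if much of it is killed late, then the positive terms in (\ref{delta}) are large. In this section $C$ denotes absolute constants, and we use $r_{k-1}\leq2r_k$ without comment.

\begin{lem}\label{L:conv}
For $j\geq0$ and $k\geq1$,
\begin{equation}\label{conv}
(\eps*r)_k\leq2\sqrt\eta\,r_k,\qquad\sum_{i=1}^k\rho_{j+i}r_{k-i}\leq Cr_jr_k,\qquad q_k\leq C\eta\,r_k .
\end{equation}
\end{lem}

For $k\geq1$, let $D_k^+(y)=\int\la_+^k(1+\la)\dd\nu_y$. This is nonnegative and nonincreasing in $k$, and $|D_k-D_k^+|\leq\eps_k$. Define $w_t=(a_t+b_t)1_J(t)$,
$$
M_j=\sum_{t\leq j-2}\big[a_tD^+_{j-1-t}(\phi_j-\phi_t)+b_tD^+_{j-1-t}(\phi_j-\phi_{t+1})\big],\qquad\Gamma_N=\big(r*(M+w)\big)_N .
$$

\begin{lem}\label{L:late}
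If $\eta$ is below an absolute constant and $J\subset[1,N-1]$, then $(r*E)_N\leq C\,\Gamma_N$.
\end{lem}

\pf{ of Prop.~\ref{P:main} under (ii)} By (\ref{delta}), $\delta_j$ is the sum of $b_j+a_{j-1}D_0(y_{j-1})+M_j$ and of the contribution of the region $\{\la<0\}$ to the terms with $t\leq j-2$. We group the latter as in the proof of Lemma~\ref{L:pair}, with $\kappa=0$.

On $\{\la<0\}$ we have $0\leq H_k(\la)\leq r_k$. So $a_0,\ldots,a_m$ contribute at least $-\eps_{j-1-m}r_m$ if $j\geq m+2$, and $a_0,\ldots,a_{m-1}$ contribute at least $-\eps_1r_{m-1}$ if $j=m+1$. A pair with $k\geq3$ contributes at least $-\eps_kE_t$. For $j\geq m+2$, the term with $\alpha_{j-2}$ vanishes unless $j-1\in J$, so by (\ref{drop}) it contributes at least $-\eps_1(E_{j-2}+w_{j-1})$. Each remaining term is nonnegative or is at least $-\eps_ka_t$ with $t\in J$. Therefore
$$
\delta_j\geq M_j+b_j+(1-\eta)a_{j-1}1_J(j-1)-2\eps_1w_{j-1}-\big(\eps*(E+w)\big)_{j-1}.
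$$
By (\ref{S}) and the two lemmas, for $N\in\{n,n+1\}$ and $\eta$ small,
$$
S_N\geq(1-C\sqrt\eta)\Gamma_N-C\sqrt\eta\,(r*E)_N\geq\tfrac12\Gamma_N .
$$
By the last bound in (\ref{conv}), the terms subtracted in (\ref{final}) add up to at most $C\eta\Gamma_n$. Hence $\Delta_n\geq0$ when $\eta$ is below an absolute constant. \qed

\pf{ of Lemma~\ref{L:conv}} Since $\la$ has mean zero, $2\int\la_-\dd\theta=\int|\la|\dd\theta\leq\sqrt{p_2(0)}\leq\sqrt\eta$. By Lemma~\ref{L:H},
$$
(\eps*r)_k=2\int\la_-(1-\la_-)H_{k-1}(\la_-)\dd\theta\leq4r_k\int\la_-\dd\theta\leq2\sqrt\eta\,r_k .
$$

The matrix $B=(p(x-y))_{x,y\neq0}$ is a self-adjoint contraction, and $\rho_i=\langle p,B^{i-2}p\rangle$ for $i\geq2$. So $\rho_i=\int u^{i-2}\,\omega({\rm d}u)$ for a positive measure $\omega$ on $[-1,1]$. If $j$ is even, Lemma~\ref{L:H} gives
$$
\sum_{i=2}^k\rho_{j+i}r_{k-i}\leq\int u^jH_{k-2}(|u|)\,\omega({\rm d}u)\leq4r_{k-1}\int\frac{u^j}{1-u^2}\,\omega({\rm d}u)=4r_{k-1}\sum_{i\geq1}\rho_{j+2i}\leq8r_jr_k .
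$$
The term $i=1$ is at most $2r_jr_k$. If $j$ is odd, separate this term and apply the even case to $j+1$ and $k-1$.

For the last bound, embed $\Z^d$ in $\R$ by an injective homomorphism. By Kesten's concentration inequality \cite{K69}, a sum of $k$ i.i.d.\ real random variables with largest atom $\eta\leq\frac12$ has largest atom at most $C\eta/\sqrt k$. By Sparre Andersen's theorem \cite[Sec.~XII.7]{F71}, a symmetric real walk stays nonnegative for $j$ steps with probability at least $\binom{2j}j4^{-j}$. (Equality holds for continuous steps, and the inequality follows by approximation.) Applying this after the first step gives $r_k\geq1/(2\sqrt k)$. \qed

\pf{ of Lemma~\ref{L:late}} Consider the signed measure
$$
\sigma(t,x)=\M(Z\mbox{ enters }T\cup T^-\mbox{ at }(t,x))-\M(Z\mbox{ enters }T\mbox{ at }(t,x)),\qquad t\geq-1 .
$$
For a constant trap, its masses are $\sigma^0_{-1}=1$ and $\sigma^0_t=-\rho_{t+1}$ for $t\geq0$. By (\ref{Tminus}), $\sigma$ is the sum of the following parts:
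\begin{itemize}
\item[(a)] the masses $\sigma^0_t$ at $(t,\phi_0)$, for $-1\leq t\leq m$;
\item[(b)] the masses $-E_t$ at $(t,\phi_{t+1})$, for $t\geq m$, where $E_t\leq\alpha_t$;
\item[(c)] a mass in $[-a_t,0]$ at $(t,\phi_t)$, for each $t\in J$;
\item[(d)] a mass in $[0,b_t]$ at $(t-1,\phi_{t+1})$, for each $t\in J$.
\end{itemize}
Put $\zeta_t=\sum_x\sigma(t,x)-\sigma^0_t$. Then $\zeta_{-1}=0$, and
\begin{equation}\label{Ezeta}
E_t\leq\rho_{t+1}1_{\{t\geq m\}}+b_{t+1}-\zeta_t\qquad(t\geq0).
\end{equation}

The paths through a point of $T$ can be decomposed according to their entrance into $T$, or into $T\cup T^-$. Hence $\sum_{t,x}\sigma(t,x)\bar p_{j-1-t}(\phi_j-x)=0$ for $j\geq1$, and likewise for a constant trap. It follows that $\delta'_j:=\sum_{t\leq j}\zeta_t\bar p_{j-1-t}(0)$ satisfies
$$
\delta'_j=\sum_{t\leq j}\sum_x\sigma(t,x)D_{j-1-t}(\phi_j-x)\quad(j\geq1),\qquad0\leq\delta'_0\leq b_1 .
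$$
We claim that
\begin{equation}\label{dprime}
|\delta'_j|\leq C\Big(M_j+w_{j-1}+w_j+w_{j+1}+\big(\eps*(E+w)\big)_{j-1}\Big).
\end{equation}
Part (a) contributes nothing if $j\leq m$. If $j>m$, it contributes
$$
\int\la^k(1+\la)\sum_{t=-1}^m\sigma^0_t\la^{m-t}\dd\nu_{\phi_j-\phi_0},\qquad k=j-1-m.
$$
By (\ref{hhat}), the inner sum has modulus at most $r_{m+1}\leq a_m$. So the integral has modulus at most $2a_m$ if $k=0$, and at most $a_m(D_k^+(\phi_j-\phi_m)+\eps_k)$ if $k\geq1$. For the terms of (b)--(d) with $k=j-1-t\geq1$, use the bounds $|D_k|,|D_{k+1}|\leq D_k^++\eps_k$. Their other nonzero terms have $t\in J$ and $|t-j|\leq1$, and are bounded by $Cw_t$. This proves (\ref{dprime}).

By (\ref{dprime}) and (\ref{conv}), $(r*|\delta'|)_N\leq C\Gamma_N+C\sqrt\eta\,(r*E)_N$. Taking generating functions in the definition of $\delta'$ gives $\zeta_t+\zeta_{t-1}=\delta'_t-(\rho*\delta')_t$. Since $\rho*r\leq Cr$ by (\ref{conv}),
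$$
\big|(r*\zeta)_N+(r*\zeta)_{N-1}\big|\leq C(r*|\delta'|)_N .
$$
Now convolve (\ref{Ezeta}) with $r$ and add the resulting inequalities at $N$ and $N-1$. By (\ref{conv}), the first term on the right of (\ref{Ezeta}) contributes at most $Cr_mr_{N-m}\leq C\Gamma_N$. The second also contributes at most $C\Gamma_N$. Hence
$$
(r*E)_N\leq C\Gamma_N+C\sqrt\eta\,(r*E)_N,
$$
and the lemma follows once $C\sqrt\eta\leq\frac12$. \qed

\end{document}
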